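\documentclass[12pt]{amsart}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}{Conjecture}

\newcommand{\vect}[1]{{\mathbf #1}}
\newcommand{\di}{\,{\mathrm d}}
\newcommand{\Ee}{{\mathbb E}}
\newcommand{\Ed}{\Ee^d}
\newcommand{\B}{{\mathbf B}}
\newcommand{\Sedm}{{\mathbb S}^{d-1}}
\newcommand{\st}{\; : \;}
\newcommand{\iprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ivol}[2][d]{{\mathrm V}_{#1}\left(#2\right)}
\newcommand{\Ex}{\operatorname{\mathsf E}}

\title{The Kneser--Poulsen conjecture for strict contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kneser--Poulsen conjecture, strict contraction, volume of intersections of balls, volume of unions of balls, intrinsic volumes}
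\subjclass[2020]{52A20, 52A38, 52A40}

\begin{document}

\begin{abstract}
According to the Kneser--Poulsen conjecture, moving the centers of finitely many unit balls of $\Ed$ closer to each other can neither increase the volume of their union nor decrease the volume of their intersection. We prove both inequalities, in every dimension and for any number of balls, under the sole assumption that all distances shrink by a definite factor.

For intersections, the factor $\exp(-1/\sqrt{2d-1})$ suffices. Thus, for every $\lambda<1$, the conjectured inequality holds for all $\lambda$-Lipschitz rearrangements in all sufficiently high dimensions. The factor $3/4$ suffices in every dimension. For unions, the factor $1/2$ suffices in every dimension, and $0.838$ suffices in $\Ee^3$. We also give dimension-free factors for intersections of non-congruent balls, and for all intrinsic volumes of intersections of unit balls.
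\end{abstract}
\maketitle

\section{Introduction}

We work in the Euclidean space $\Ed$, $d\ge 2$, with inner product $\iprod{\cdot}{\cdot}$, norm $|\cdot|$, origin $o$ and unit sphere $\Sedm$. We write $\B[p,r]$ for the closed ball with center $p$ and radius $r$, and $\B[p]$ for $\B[p,1]$. The symbol ${\mathrm V}_k$ stands for the $k$-th intrinsic volume, so that ${\mathrm V}_d$ is the volume, and $\ivol[k]{\emptyset}=0$. The unit ball of $\Ee^n$ has volume $\kappa_n=\pi^{n/2}/\Gamma(\frac n2+1)$. For a configuration $\vect p=(p_1,\ldots,p_N)$ of points of $\Ed$ and a number $\nu\geq0$, put $\B[\vect p]:=\bigcap_{i=1}^N\B[p_i]$ and $\nu\vect p:=(\nu p_1,\ldots,\nu p_N)$.

A configuration $\vect q=(q_1,\ldots,q_N)$ is a \emph{contraction} of $\vect p$ if $|q_i-q_j|\le|p_i-p_j|$ for all $i,j$. The first of the following two conjectures is due to Poulsen \cite{Po} and Kneser \cite{Kn55}. For the second, see Gromov \cite{Gr} and Klee and Wagon \cite{KW}. Together they are known as the Kneser--Poulsen conjecture.

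\begin{Conjecture}\label{conj:union}
Every contraction $\vect q$ of a configuration $\vect p$ in $\Ed$ satisfies
\begin{equation}\label{eq:union}
\ivol{\bigcup_{i=1}^N\B[q_i]}\le\ivol{\bigcup_{i=1}^N\B[p_i]}.
\end{equation}
\end{Conjecture}

\begin{Conjecture}\label{conj:inter}
Every contraction $\vect q$ of a configuration $\vect p$ in $\Ed$ satisfies
\begin{equation}\label{eq:inter}
\ivol{\bigcap_{i=1}^N\B[q_i]}\ge\ivol{\bigcap_{i=1}^N\B[p_i]}.
\end{equation}
\end{Conjecture}

Csik\'os \cite{Cs98,Cs01} proved both inequalities for contractions that can be carried out by a continuous motion along which no distance increases. Bezdek and Connelly \cite{BC} showed that the motion may use two extra dimensions, which settles the case $d=2$. For $d\ge3$, both conjectures are open; see the survey \cite{BLN}.

Some of the further known cases restrict the number of balls. The inequalities hold for $N\le d+3$ by \cite{BC}, for $N\le d+4$ by Wu and Peng \cite{WP}, and for $N\le d+5$ by Arman, Bondarenko, Prymak and Radchenko \cite{ABPR}. Gorbovickis \cite{Go} proved \eqref{eq:union} when the intersection of any two of the balls meets only a few others.

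Other cases require the contraction to have a special structure. Bezdek and Nasz\'odi \cite{BN} treated contractions that act in each coordinate separately. They also treated, for sufficiently large $N$, \emph{uniform contractions}, in which no distance in $\vect q$ exceeds any distance in $\vect p$; see also \cite{Be26}. In \cite{ABPR}, the inequalities are proved for contractions that factor through a configuration on a unit sphere of some dimension, and this gives \eqref{eq:inter} for all uniform contractions.

\subsection{The Kneser--Poulsen conjecture for strict contractions}

Here we restrict only the Lipschitz constant of the rearrangement. For $0<\lambda\le1$, we call $\vect q$ a \emph{$\lambda$-contraction} of $\vect p$ if
\begin{equation}\label{eq:strict}
|q_i-q_j|\le\lambda|p_i-p_j|\quad\mbox{for all }1\le i<j\le N. \tag{SC}
\end{equation}
The conjectures are the case $\lambda=1$. Our first main result is that, for intersections, one may let $\lambda$ tend to $1$ as the dimension grows.

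\begin{Theorem}\label{thm:inter}
Let $d\ge2$ and $N\ge1$, and set
\[
\alpha_d:=\max\left\{\sqrt{\frac{d}{2d-2}},\ \exp\left(-\frac1{\sqrt{2d-1}}\right)\right\}.
\]
Then \eqref{eq:inter} holds whenever $\vect q$ is an $\alpha_d$-contraction of $\vect p$ in $\Ed$.
\end{Theorem}

We have $\alpha_d>1-1/\sqrt{2d-1}$. Moreover, $\alpha_d>3/4$ for every $d$: use the first term of the maximum for $d\le8$, and the second for $d\geq 8$.

Our second main result concerns the original question of Kneser and Poulsen.

\begin{Theorem}\label{thm:union}
Let $d\ge2$ and $N\ge1$, and set
\[
\beta_d:=\left(\frac{\kappa_{2d-2}}{\kappa_d\,\kappa_{d-2}}\right)^{1/d}.
\]
Then $\beta_d>1/2$, and \eqref{eq:union} holds whenever $\vect q$ is a $\beta_d$-contraction of $\vect p$ in $\Ed$.
\end{Theorem}

For example, $\alpha_3=\sqrt3/2=0.866\ldots$, $\beta_3=(3\pi/16)^{1/3}=0.838\ldots$ and $\beta_4=3^{-1/4}=0.759\ldots$. In the plane, $\alpha_2=\beta_2=1$, and the two statements reduce to the theorem of Bezdek and Connelly. By scaling, they apply to congruent balls of any radius. To our knowledge, they are the first results in dimensions $d\ge3$ that derive \eqref{eq:union} or \eqref{eq:inter} from a bound on the Lipschitz constant alone.

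The inequalities are obtained with no multiplicative error. Estimates with such an error, like Kneser's version of \eqref{eq:union} with the factor $3^d$ \cite{Kn55}, do not imply statements of this kind. Indeed, if the balls are nearly disjoint or nearly coincide, then shrinking the configuration by a fixed factor may change the volume by an arbitrarily small proportion.

We do not settle either conjecture. For $d\ge3$, the ranges $\alpha_d<\lambda\le1$ and $\beta_d<\lambda\le1$ remain open. The first of these shrinks to a point as $d\to\infty$, while $\beta_d\to1/2$.

Both proofs start from the theorem of \cite{BC} in $\Ee^{2d-2}$. After slicing, it says that \eqref{eq:union} and \eqref{eq:inter} are true on average over a random radius. Slicing formulas of this type are used in \cite{BC,Go,ABPR}, and Aishwarya and Li \cite{AL25,AL26} developed Gaussian and entropic counterparts. Undoing the average by differentiation, as in \cite{Go,WP,ABPR}, requires the sign of a higher derivative. We remove it instead by convexity properties of the volume under dilation of the centers. For intersections, the volume is both convex and log-concave in the dilation factor. We use the first property for $\vect p$ and the second for $\vect q$, and we choose the distribution of the radius according to $\vect q$.

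\subsection{Non-congruent balls and intrinsic volumes}

Conjecture~\ref{conj:inter} is also commonly stated for balls of different radii. A separate argument gives the following.

\begin{Theorem}\label{thm:radii}
Let $\vect q$ be a $\frac12$-contraction of $\vect p$ in $\Ed$, and let $r_1,\ldots,r_N>0$. Then
\[
\ivol{\bigcap_{i=1}^N\B[q_i,r_i]}\ge\ivol{\bigcap_{i=1}^N\B[p_i,r_i]}.
\]
\end{Theorem}

Problem~1 of \cite{BN} asks whether volume may be replaced in Conjecture~\ref{conj:inter} by any intrinsic volume. For the perimeter in the plane, this is a conjecture of Alexander \cite{Al}; see \cite{BCC} for partial results. For a small enough absolute constant $\lambda$, the answer is positive.

\begin{Theorem}\label{thm:intrinsic}
Let $\vect q$ be a $\lambda$-contraction of $\vect p$ in $\Ed$, where $\lambda\le(1-1/e)\alpha_d$. Then
\[
\ivol[k]{\B[\vect q]}\ge\ivol[k]{\B[\vect p]}\quad\mbox{for all }1\le k\le d.
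\]
In particular, $\lambda=0.47$ is admissible in every dimension.
\end{Theorem}

Sections~\ref{sec:inter}, \ref{sec:union}, \ref{sec:radii} and~\ref{sec:intrinsic} contain the proofs of Theorems~\ref{thm:inter}, \ref{thm:union}, \ref{thm:radii} and~\ref{thm:intrinsic}, respectively.

\section{Proof of Theorem~\ref{thm:inter}}\label{sec:inter}

For a configuration $\vect p$ in $\Ed$ and $\nu\ge0$, define
\[
I_{\vect p}(\nu):=\ivol{\bigcap_{i=1}^N\B[\nu p_i]}
\qquad\mbox{and}\qquad
U_{\vect p}(\nu):=\ivol{\bigcup_{i=1}^N\B[\nu p_i]}.
\]
Both functions are continuous and bounded. The $\lambda$-contractions of $\vect p$ are exactly the configurations $\lambda\vect w$, where $\vect w$ is a contraction of $\vect p$. Hence Theorem~\ref{thm:inter} follows from the next statement.

\begin{Theorem}\label{thm:inter2}
Let $\vect w$ be a contraction of $\vect p$ in $\Ed$. Then $I_{\vect w}(\lambda)\ge I_{\vect p}(1)$ in each of the following cases:
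\begin{enumerate}[(a)]
\item $\lambda=\sqrt{d/(2d-2)}$;
\item $\lambda=\exp(-1/\sqrt{2d-1})$.
\end{enumerate}
\end{Theorem}

\subsection{The conjecture on average}

We use the following result.

\begin{Theorem}[Bezdek and Connelly \cite{BC}]\label{thm:BC}
Let $\vect p$ and $\vect w$ be configurations in $\Ee^n$, and let $r_1,\ldots,r_N>0$. Suppose that some piecewise analytic motion in $\Ee^{n+2}$ takes $\vect p$ to $\vect w$, and that all pairwise distances are non-increasing along it. Then, for the balls of $\Ee^n$,
\begin{align*}
\ivol[n]{\bigcup\nolimits_i\B[w_i,r_i]}&\le\ivol[n]{\bigcup\nolimits_i\B[p_i,r_i]},\\
\ivol[n]{\bigcap\nolimits_i\B[w_i,r_i]}&\ge\ivol[n]{\bigcap\nolimits_i\B[p_i,r_i]}.
\end{align*}
\end{Theorem}

Every contraction in $\Ed$ is realized by such a motion in $\Ee^{2d}$, see \cite{Al,BC}. Namely, the points
\[
\left(\frac{p_i+w_i}2+\cos t\cdot\frac{p_i-w_i}2,\ \ \sin t\cdot\frac{p_i-w_i}2\right),\qquad 0\le t\le\pi,
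\]
have squared distances $\frac{1+\cos t}2|p_i-p_j|^2+\frac{1-\cos t}2|w_i-w_j|^2$. So Theorem~\ref{thm:BC} applies with $n=2d-2$ to any contraction in $\Ed\subseteq\Ee^{2d-2}$. In particular, Theorems~\ref{thm:inter2} and~\ref{thm:union} hold for $d=2$. Until the end of Section~\ref{sec:union}, we assume that $d\ge3$.

Let $S$ be a random variable on $(0,1)$ with density proportional to $s^{d/2}(1-s)^{d/2-2}$. This is the beta distribution with parameters $\frac d2+1$ and $\frac d2-1$. Denoting expectation by $\Ex$, we have
\begin{equation}\label{eq:moments}
\Ex S^{-1}=\frac{2d-2}{d}
\qquad\mbox{and}\qquad
\Ex S^{-d/2}=\frac{\Gamma(d)}{\Gamma(\frac d2)\Gamma(\frac d2+1)}=\beta_d^{-d}.
\end{equation}

\begin{Lemma}\label{lem:average}
Let $\vect w$ be a contraction of $\vect p$ in $\Ed$. Then, for every $\nu>0$,
\begin{equation}\label{eq:beta}
\Ex I_{\vect p}(\nu S^{-1/2})\le\Ex I_{\vect w}(\nu S^{-1/2})
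\qquad\mbox{and}\qquad
\Ex U_{\vect p}(\nu S^{-1/2})\ge\Ex U_{\vect w}(\nu S^{-1/2}),
\end{equation}
and, for every $b>0$,
\begin{equation}\label{eq:gamma}
\int_0^\infty I_{\vect p}(s^{-1/2})\,s^{d/2}e^{-bs}\di s\le
\int_0^\infty I_{\vect w}(s^{-1/2})\,s^{d/2}e^{-bs}\di s.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Consider the unit balls of $\Ee^{2d-2}=\Ed\times\Ee^{d-2}$ centered at the points $(\nu p_i,o)$. For $z\in\Ee^{d-2}$ with $|z|<1$, they meet $\Ed\times\{z\}$ in balls of radius $\sqrt s$, where $s=1-|z|^2$. The intersection of these $d$-dimensional balls has volume $s^{d/2}I_{\vect p}(\nu s^{-1/2})$. Integrating over $z$ in polar coordinates, we find that the intersection of the $(2d-2)$-dimensional balls has volume
\[
\frac{(d-2)\kappa_{d-2}}2\int_0^1I_{\vect p}(\nu s^{-1/2})\,s^{d/2}(1-s)^{d/2-2}\di s.
\]
The same formula holds for unions, with $U$ in place of $I$, and for $\vect w$ in place of $\vect p$. Thus \eqref{eq:beta} is Theorem~\ref{thm:BC} with $n=2d-2$, applied to $\nu\vect p$ and $\nu\vect w$.

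Next, let $G$ be a random variable independent of $S$, with density proportional to $g^{d-1}e^{-bg}$ on $(0,\infty)$. The density of $GS$ at $s>0$ is proportional to
\[
s^{d/2}\int_s^\infty(g-s)^{d/2-2}e^{-bg}\di g,
\]
and hence to $s^{d/2}e^{-bs}$. Taking $\nu=G^{-1/2}$ in the first inequality of \eqref{eq:beta} and averaging over $G$ gives \eqref{eq:gamma}.
\end{proof}

\subsection{Intersections of balls under dilation of the centers}

For $\nu,\nu'\ge0$ and $0<t<1$, the triangle inequality yields
\begin{equation}\label{eq:concavefamily}
(1-t)\B[\nu\vect p]+t\,\B[\nu'\vect p]\subseteq\B\big[((1-t)\nu+t\nu')\vect p\big].
\end{equation}
The sets $\B[\nu\vect p]$ are the inner parallel bodies of the unit ball relative to the convex hull of the points $-p_i$. The next lemma is therefore a special case of classical facts on inner parallel bodies, cf.\ \cite[Section~7.5]{Sch}. We give a direct proof.

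\begin{Lemma}\label{lem:shape}
For every configuration $\vect p$, the function $I_{\vect p}$ is non-increasing, convex and log-concave on $[0,\infty)$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Log-concavity follows from \eqref{eq:concavefamily} and the Brunn--Minkowski inequality.

For the other two claims, we may delete repeated points and translate. If only one point remains, then $I_{\vect p}$ is constant. So assume that $N\ge2$, that the $p_i$ are distinct, and that $\sum_ip_i=o$. Let $R>0$ be the circumradius of $\vect p$. For $u\in\Sedm$, the set
\[
\{t\ge0\st u+tp_i\in\B[t\vect p]\}=\{t\ge0\st |u+t(p_i-p_j)|\le1\mbox{ for all }j\}
\]
is an interval $[0,\tau_i(u)]$ with $0\le\tau_i(u)\le1/R$. We claim that
\begin{equation}\label{eq:representation}
I_{\vect p}(\nu)=\sum_{i=1}^N\int_{\Sedm}\iprod{-p_i}{u}\,\max\{\tau_i(u)-\nu,\,0\}\di u.
\end{equation}
For $\nu\ge1/R$, both sides vanish. For $\nu<1/R$, consider the convex body
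\[
H:=\{(x,t)\in\Ed\times\mathbb R\st t\ge\nu,\ |x-tp_i|\le1\mbox{ for all }i\}.
\]
Its boundary consists of the base $\B[\nu\vect p]\times\{\nu\}$ and the $N$ pieces
\[
\{(u+tp_i,t)\st u\in\Sedm,\ \nu\le t\le\tau_i(u)\}.
\]
These overlap only in sets of $d$-dimensional measure zero, since for $t>0$ the unit spheres around the points $tp_i$ are distinct. On the $i$-th piece, the outer unit normal multiplied by the area element is $(u,-\iprod{p_i}{u})\di u\di t$. The constant vector field $(o,1)$ has total flux zero through the boundary of $H$, and this is \eqref{eq:representation}.

If $\tau_i(u)>0$, then $\iprod{p_i-p_j}{u}\le0$ for all $j$, and summing over $j$ gives $\iprod{p_i}{u}\le0$. Hence each integrand in \eqref{eq:representation} is a non-increasing convex function of $\nu$.
\end{proof}

\subsection{From averages to a single radius}

The following lemma is the main step. It converts the family of inequalities \eqref{eq:gamma} into an inequality between two values.

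\begin{Lemma}\label{lem:key}
Let $f,g:(0,\infty)\to[0,\infty)$ be bounded and non-increasing, with $f$ convex, $g$ log-concave, and $g>0$ on $(0,1)$. Suppose that
\begin{equation}\label{eq:hyp}
\int_0^\infty f(s^{-1/2})\,s^{d/2}e^{-bs}\di s\le\int_0^\infty g(s^{-1/2})\,s^{d/2}e^{-bs}\di s
\quad\mbox{for all }b>0.
\end{equation}
Then $f(1)\le g(\lambda)$, where $\lambda=\exp(-1/\sqrt{2d-1})$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $a:=d/2$ and, for $x>0$,
\[
\Phi(x):=\int_0^\infty\left(se^{1-s}\right)^x\di s=\frac{e^x\,\Gamma(x)}{x^x}.
\]

\emph{The right-hand side of \eqref{eq:hyp}.} Since $\log g$ is concave and non-increasing, so is the function $y\mapsto\log g(e^y)$. It is finite near $y=\log\lambda$, so it has a supporting line there, with some slope $-2k\le0$. In other words,
\[
g(\nu)\le g(\lambda)\left(\lambda/\nu\right)^{2k}\quad\mbox{for all }\nu>0.
\]
We choose $b:=a+k$. Then
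\begin{equation}\label{eq:upper}
\int_0^\infty g(s^{-1/2})\,s^ae^{-bs}\di s
\le g(\lambda)\,\lambda^{2k}\,e^{-a-k}\,\Phi(a+k).
\end{equation}

\emph{The left-hand side of \eqref{eq:hyp}.} Let $t>0$ be a parameter, and set
\[
m:=(1+t)k,\qquad\theta:=\frac t{1+t},
\]
so that $\theta m=m-k$. As $xe^{1-x}\le1$ for all $x>0$, we have
\[
s^ae^{-bs}\ \ge\ s^ae^{-(a+k)s}\left(\theta se^{1-\theta s}\right)^m
=\theta^me^{-a}\left(se^{1-s}\right)^{a+m}.
\]
Let $Z$ be a random variable with density $(se^{1-s})^{a+m}/\Phi(a+m)$ on $(0,\infty)$. It has the gamma distribution with shape $a+m+1$ and rate $a+m$. Therefore $\Ex Z^{-1}=1$, and so $\Ex Z^{-1/2}\le1$. Since $f$ is convex and non-increasing, Jensen's inequality gives $\Ex f(Z^{-1/2})\ge f(1)$. Using $f\ge0$, we obtain
\begin{equation}\label{eq:lower}
\int_0^\infty f(s^{-1/2})\,s^ae^{-bs}\di s\ge f(1)\,\theta^m\,e^{-a}\,\Phi(a+m).
\end{equation}

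\emph{Comparison.} By \eqref{eq:hyp}, \eqref{eq:upper} and \eqref{eq:lower}, we have $g(\lambda)\ge e^{Q}f(1)$, where
\[
Q:=\frac{2k}{\sqrt{2d-1}}+(k+m\log\theta)+\log\frac{\Phi(a+m)}{\Phi(a+k)}.
\]
It remains to choose $t$ so that $Q\ge0$. The convexity of $1/x$ on $[t,t+1]$ gives $\log(1+\frac1t)\le\frac12\left(\frac1t+\frac1{1+t}\right)$, whence
\[
k+m\log\theta=k\left(1-(1+t)\log\left(1+\frac1t\right)\right)\ge-\frac k{2t}.
\]
For $x\ge a$, the standard lower bound on the digamma function gives
\[
(\log\Phi)'(x)=\frac{\Gamma'(x)}{\Gamma(x)}-\log x\ge-\frac1{2x}-\frac1{12x^2}
\ge-\frac1d-\frac1{3d^2}\ge-\frac2{2d-1}.
\]
Since $m-k=tk$, it follows that
\[
Q\ge k\left(\frac2{\sqrt{2d-1}}-\frac1{2t}-\frac{2t}{2d-1}\right).
\]
The right-hand side is zero for $t=\frac12\sqrt{2d-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inter2}}

In case (a), the first identity in \eqref{eq:moments} gives $\lambda\Ex S^{-1/2}\le\lambda(\Ex S^{-1})^{1/2}=1$. Hence
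\[
I_{\vect p}(1)\le I_{\vect p}\big(\lambda\Ex S^{-1/2}\big)\le\Ex I_{\vect p}(\lambda S^{-1/2})
\le\Ex I_{\vect w}(\lambda S^{-1/2})\le I_{\vect w}(\lambda).
\]
The first two steps use the monotonicity and the convexity in Lemma~\ref{lem:shape}. The third is \eqref{eq:beta}, and the last uses $S<1$ and monotonicity again.

In case (b), we may assume that $\B[\vect p]\ne\emptyset$. By Kirszbraun's theorem \cite{Ki}, balls with a common point still have a common point after a contraction of their centers. So $\B[\vect w]\neq\emptyset$. By \eqref{eq:concavefamily}, the set $\B[\nu\vect w]$ then contains a ball of radius $1-\nu$ for each $0<\nu<1$, and thus $I_{\vect w}>0$ on $(0,1)$. Lemma~\ref{lem:shape} and \eqref{eq:gamma} supply the remaining hypotheses of Lemma~\ref{lem:key} for $f=I_{\vect p}$ and $g=I_{\vect w}$. This proves Theorem~\ref{thm:inter2}, and with it Theorem~\ref{thm:inter}.

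\section{Proof of Theorem~\ref{thm:union}}\label{sec:union}

For unions, the role of Lemma~\ref{lem:shape} is played by a reformulation of Kneser's inequality for the volume of parallel sets \cite{Kn51}; see also Stach\'o \cite{St}.

\begin{Lemma}\label{lem:kneser}
For every configuration $\vect p$ in $\Ed$, the function $x\mapsto U_{\vect p}(x^{1/d})$ is non-decreasing and concave on $(0,\infty)$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kneser}]
We may assume that the points $p_i$ are distinct. Let $C_i$ be the nearest point Voronoi cell of $p_i$, and let $\rho_i:\Sedm\to(0,\infty]$ be the radial function of the convex set $C_i-p_i$. For $\nu>0$, the sets $\nu C_i\cap\B[\nu p_i]$ tile $\bigcup_i\B[\nu p_i]$. Polar coordinates around the points $\nu p_i$ give
\[
U_{\vect p}(\nu)=\frac1d\sum_{i=1}^N\int_{\Sedm}\min\left\{1,\ \nu^d\rho_i(u)^d\right\}\di u.
\]
Each integrand is a non-decreasing concave function of $\nu^d$.
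\end{proof}

Now write $\vect q=\beta_d\vect w$, where $\vect w$ is a contraction of $\vect p$. Then
\[
U_{\vect w}(\beta_d)\le\Ex U_{\vect w}(\beta_dS^{-1/2})\le\Ex U_{\vect p}(\beta_dS^{-1/2})
\le U_{\vect p}\left(\big(\beta_d^d\,\Ex S^{-d/2}\big)^{1/d}\right)=U_{\vect p}(1).
\]
The first step uses $S<1$ and the monotonicity of $U_{\vect w}$, and the second is \eqref{eq:beta}. The third is Jensen's inequality for the concave function of Lemma~\ref{lem:kneser}, and the last is \eqref{eq:moments}. This proves \eqref{eq:union}.

Finally, by \eqref{eq:moments} and the duplication formula for the gamma function,
\[
\beta_d^{-d}=\frac{2^{d-1}\,\Gamma(\frac{d+1}2)}{\sqrt\pi\;\Gamma(\frac d2+1)}<2^{d-1}.
\]
Hence $\beta_d>1/2$, and Theorem~\ref{thm:union} is proved.

\section{Proof of Theorem~\ref{thm:radii}}\label{sec:radii}

The first half of the straight-line motion from a configuration to any of its contractions increases no distance. This is the familiar link between non-expansive and monotone maps, cf.\ Minty \cite{Mi}. We apply it to the two contractions $2\vect q$ and $-2\vect q$ of $\vect p$.

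Fix $\varepsilon\in\{1,-1\}$, and consider the motion
\[
p_i(t):=(1-t)p_i+2\varepsilon tq_i,\qquad0\le t\le\tfrac12.
\]
For given $i$ and $j$, put $x:=p_i-p_j$ and $y:=2\varepsilon(q_i-q_j)$. Since $|y|\le|x|$ and $1-2t\ge0$,
\[
\frac12\,\frac{\mathrm d}{{\mathrm d}t}|p_i(t)-p_j(t)|^2=-(1-t)|x|^2+(1-2t)\iprod xy+t|y|^2\le0.
\]
The motion ends at the points $\frac12p_i+\varepsilon q_i$. These form a configuration congruent to that of the points $q_i+\frac\varepsilon2p_i$. Put
\[
v:=\ivol{\bigcap_{i=1}^N\B[p_i,r_i]}\qquad\mbox{and}\qquad
K_\varepsilon:=\bigcap_{i=1}^N\B\left[q_i+\tfrac\varepsilon2p_i,\,r_i\right].
\]
By Csik\'os's theorem, or by Theorem~\ref{thm:BC}, we have $\ivol{K_\varepsilon}\ge v$ for both signs. We may assume that $v>0$, so that $K_1$ and $K_{-1}$ are non-empty. The triangle inequality gives
\[
\tfrac12K_1+\tfrac12K_{-1}\subseteq\bigcap_{i=1}^N\B[q_i,r_i].
\]
By the Brunn--Minkowski inequality, the set on the left has volume at least $v$. This proves Theorem~\ref{thm:radii}.

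\section{Proof of Theorem~\ref{thm:intrinsic}}\label{sec:intrinsic}

Let $\sigma$ be the rotation invariant probability measure on $\Sedm$. For a non-empty compact convex set $K$ with support function $h_K$, let $M(K):=\int h_K\di\sigma$ be half of its mean width. The Alexandrov--Fenchel inequalities imply (see \cite[Section~7.4]{Sch}) that
\begin{equation}\label{eq:AF}
\left(\frac{\ivol K}{\kappa_d}\right)^{1/d}\le
\left(\frac{\ivol[k]K}{\ivol[k]{\B[o]}}\right)^{1/k}\le M(K)\qquad(1\le k\le d).
\end{equation}
We show that, for an intersection of unit balls, shrinking the configuration of centers by an absolute factor makes up for the whole gap between the two ends of \eqref{eq:AF}.

\begin{Proposition}\label{prop:reverse}
Let $\mu:=1-1/e$. If $\B[\vect p]\ne\emptyset$, then
\[
\ivol{\B[\mu\vect p]}\ge\kappa_d\,M(\B[\vect p])^d.
\]
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{prop:reverse}]
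Put $K:=\B[\vect p]$, and translate so that the smallest ball containing $\vect p$ is centered at $o$. Then $o\in K$, and $o$ lies in the convex hull of the points $p_i$. So for each $x\in K$ there is an $i$ with $\iprod x{p_i}\le0$, and hence $|x|\le|x-p_i|\le1$. Thus $0\le h_K\le1$ on $\Sedm$. Moreover, a non-empty intersection of unit balls is a Minkowski summand of the unit ball; see \cite[Section~2]{BN} or \cite[Section~3.2]{Sch}.

By \eqref{eq:concavefamily}, the set $\B[\mu\vect p]$ contains $L:=(1-\mu)\B[o]+\mu K$. It therefore suffices to prove that
\begin{equation}\label{eq:summand}
\ivol L\ge\kappa_d\,M(K)^d
\end{equation}
for every summand $K$ of $\B[o]$ with $0\le h_K\le1$ on $\Sedm$. These two properties are preserved when the rotated copies of $h_K$ are averaged against a smooth probability density on $SO(d)$. Both sides of \eqref{eq:summand} are continuous in $K$, so we may assume that $h_K$ is smooth on $\Sedm$.

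For $u\in\Sedm$, let $t_1(u),\ldots,t_{d-1}(u)$ be the principal radii of curvature of $K$, that is, the eigenvalues of the Hessian of $h_K$ at $u$, restricted to $u^\perp$. Put $t_0(u):=h_K(u)$. Both $h_K$ and $|\cdot|-h_K$ are convex functions, so all of $t_0,\ldots,t_{d-1}$ take values in $[0,1]$. We have $t_1+\cdots+t_{d-1}=\Delta h_K+(d-1)h_K$, where $\Delta$ is the spherical Laplacian, and therefore
\[
\int(t_0+\cdots+t_{d-1})\di\sigma=d\,M(K).
\]
The support function and the principal radii of $L$ are the numbers $1-\mu+\mu t_j$. By the convexity of the exponential function, $1-\mu+\mu t\ge e^{t-1}$ for $0\le t\le1$. The usual volume formula for smooth convex bodies and Jensen's inequality now give
\[
\frac{\ivol L}{\kappa_d}=\int\prod_{j=0}^{d-1}(1-\mu+\mu t_j)\di\sigma
\ge\int\exp\Bigg(\sum_{j=0}^{d-1}t_j-d\Bigg)\di\sigma
\ge e^{d(M(K)-1)}\ge M(K)^d.\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:intrinsic}, we may assume that $\B[\vect p]\ne\emptyset$. The configuration $\vect q$ is an $\alpha_d$-contraction of $\mu\vect p$. So Theorem~\ref{thm:inter} and Proposition~\ref{prop:reverse} yield $\ivol{\B[\vect q]}\ge\kappa_dM(\B[\vect p])^d$. Applying \eqref{eq:AF} to $\B[\vect q]$ and to $\B[\vect p]$, we conclude that
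\[
\left(\frac{\ivol[k]{\B[\vect q]}}{\ivol[k]{\B[o]}}\right)^{1/k}\ge
\left(\frac{\ivol{\B[\vect q]}}{\kappa_d}\right)^{1/d}\ge M(\B[\vect p])\ge
\left(\frac{\ivol[k]{\B[\vect p]}}{\ivol[k]{\B[o]}}\right)^{1/k}.
\]
The last assertion of the theorem holds because $(1-1/e)\alpha_d>\frac34(1-1/e)>0.47$.

\end{document}
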